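\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{df*}{Definition}
\newtheorem*{ex*}{Example}

\DeclareMathOperator{\sign}{sign}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\onto}{\twoheadrightarrow}
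\newcommand{\minor}[2]{\backslash #1/#2}

\title[The cryptomorphism for flag matroids]
{A short proof of the cryptomorphism for flag matroids with coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jarra and Lorscheid showed that a sequence of matroids over a tract satisfies
the Pl\"ucker flag relations exactly when the cocircuits of each member are
covectors of the later members. We derive this theorem from a single identity
for alternating functions. The proof treats both implications at once, works
over every tract with involution, and uses no result from matroid theory.
Duality, minors and flags of minors follow without further sign computations.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

A flag of linear subspaces can be recognized in two ways. Either one checks the
incidence relations between the Pl\"ucker coordinates, or one checks that the
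generators of each subspace solve the equations of the larger ones. Flags have
combinatorial counterparts for usual matroids \cite{BGW03}, for oriented
matroids \cite[Section 7.7]{BLSWZ99} and for valuated matroids
\cite{Haq12,BEZ21}.

Baker and Bowler's matroids over tracts \cite{BB19} unify these kinds of
coefficients, and Jarra and Lorscheid carry this framework over to flags in
\cite{JL24}. Their core result says that the two descriptions of a flag remain
equivalent over every tract. Jarra, Lorscheid and Vital extend the equivalence
to morphisms of matroids over perfect idylls in \cite[Theorem E]{JLV24}.

\subsection*{Summary of results}
We give a short proof of this equivalence in its full generality. It consists
of Lemma~\ref{lemma: slices} and Theorem~\ref{thm: cryptomorphism}, and it
relies only on the definitions in Section~\ref{section: background}.
Afterwards we apply the lemma to duality and minors. We do not discuss the
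moduli spaces of \cite{JL24}.

\subsection*{Flag matroids}
Let $F$ be a tract with nullset $N_F$ and involution $a\mapsto\overline a$, and
let $E=\{1,\dotsc,n\}$. For a tuple $\by=(y_0,\dotsc,y_w)$, we write
$\by_{\hat k}$ for the tuple in which $y_k$ is left out.

\begin{df*}
A sequence $\bM=(M_1,\dotsc,M_s)$ of $F$-matroids with Grassmann-Pl\"ucker
functions $\varphi_i:E^{r_i}\to F$ is a \emph{flag $F$-matroid} if
\[
 \sum_{k=0}^{r_j}\ \epsilon^k\,\varphi_j(\by_{\hat k})\,\varphi_i(y_k,\bx)
 \ \in\ N_F
\]
for all $i\leq j$, all $\by\in E^{r_j+1}$ and all $\bx\in E^{r_i-1}$.
\end{df*}

Let $\cC^\ast(M)$ be the set of cocircuits of $M$ and $\cV^\ast(M)$ its set of
covectors. Our aim is the following result, which is Theorem B and Theorem 2.4
in the arXiv version of \cite{JL24}.

\begin{thmA}[Jarra--Lorscheid]\label{thmA}
For every tract $F$ and all $F$-matroids $M_1,\dotsc,M_s$ on $E$, the following
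are equivalent:
\begin{enumerate}
 \item $(M_1,\dotsc,M_s)$ is a flag $F$-matroid;
 \item $\cC^\ast(M_i)\subset\cV^\ast(M_j)$ whenever $1\leq i\leq j\leq s$.
\end{enumerate}
\end{thmA}

Fixing all arguments but one in an alternating function $\varphi$ gives a
vector $e\mapsto\overline{\varphi(e,\bx)}$, which we call a \emph{slice} of
$\varphi$. One line of calculation shows that, up to scalars, the circuits of
$\varphi$ are the nonzero slices of the dual function $\varphi^\ast$. Hence the
cocircuits are the nonzero slices of $\varphi$ itself. Apart from sums that are
trivially null, the sums in the definition above are then precisely the inner
products of circuits with cocircuits, and Theorem~\ref{thmA} follows.

\begin{ex*}[A point on a hyperplane]
Let $\mu$ and $\nu$ have ranks $1$ and $n-1$. Then $\mu$ and $\nu^\ast$ have
one slice each, and the condition for a flag is
$\sum_{e\in E}\mu(e)\,\overline{\nu^\ast(e)}\in N_F$. In arbitrary ranks, the
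condition is this same relation for every slice of $\mu$ and every slice of
$\nu^\ast$.
\end{ex*}

\subsection*{Relation to earlier proofs}
The idea of comparing a Pl\"ucker relation with the inner product of a circuit
and a cocircuit is not ours. For a single matroid it underlies the passage from
Grassmann-Pl\"ucker functions to dual pairs in \cite{AD12,BB19}. For pairs of
matroids it is behind the tropical case \cite[Theorem 4.3.1]{BEZ21} and the
proof in \cite{JL24}. The description of cocircuits as slices is also known. It
is classical for chirotopes \cite[Section 3.5]{BLSWZ99}, and over tracts
Koulman and Lorscheid \cite[Section 1.3]{KL26} deduce it from the cryptomorphism
\cite[Theorem 2.16]{BL25}. Our description of the circuits serves as their
definition in \cite[Section 2.2]{ORS26}.

The only earlier proof of Theorem~\ref{thmA} for arbitrary tracts that we know
is the one in \cite{JL24}. It establishes the two implications separately. Each
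time it selects bases of the underlying matroids, matches the indices of two
tuples along their intersection and tracks the signs through this matching. The
second implication splits further into two cases.

What we contribute is the removal of these steps. All signs are settled for one
function, before a second function enters, and the same identity describes both
circuits and cocircuits. It needs neither the Pl\"ucker relations nor an
underlying matroid. Consequently the equivalence holds for arbitrary
alternating functions, and the basic facts about duality of $F$-matroids are
corollaries of the proof instead of ingredients.

\section{Baker-Bowler theory}\label{section: background}

This section contains the definitions that we need from \cite{BB19}, with the
conventions of \cite{JL24}. We state them for alternating functions.

\subsection{Tracts}
A \emph{tract} consists of an abelian group $F^\times$, an additional absorbing
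element $0$, and a set $N_F\subset\N[F^\times]$ of formal sums. We put
$F=F^\times\cup\{0\}$ and identify $0$ with the empty sum. The axioms are that
$0\in N_F$, that $1\notin N_F$, that $F^\times\cdot N_F=N_F$, and that
$1+\epsilon\in N_F$ for exactly one $\epsilon\in F^\times$. It follows that
$\epsilon^2=1$, and that $a+b\in N_F$ is equivalent to $b=\epsilon a$ for
$a,b\in F$. The symbol $\pm$ stands for a power of $\epsilon$, and signs of
permutations are taken in $\{1,\epsilon\}$.

We fix an \emph{involution} $a\mapsto\overline a$, i.e., an automorphism of the
monoid $F$ that is its own inverse and preserves $N_F$. It may be the identity.
The uniqueness of $\epsilon$ gives $\overline\epsilon=\epsilon$.

\subsection{Matroids over tracts}
Let $0\leq r\leq n$. A function $\varphi:E^r\to F$ is \emph{alternating} if it
vanishes on tuples with a repeated entry and if swapping two entries multiplies
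its value by $\epsilon$. A \emph{Grassmann-Pl\"ucker function} is a nonzero
alternating function with
\[
 \sum_{k=0}^{r}\ \epsilon^k\,\varphi(\by_{\hat k})\,\varphi(y_k,\bx)\ \in\ N_F
 \qquad\text{for all $\by\in E^{r+1}$ and $\bx\in E^{r-1}$},
\]
where $E^{-1}=\emptyset$. Its class $M=[\varphi]$ modulo $F^\times$ is a
(strong) \emph{$F$-matroid}. The tuples on which $\varphi$ is nonzero are the
ordered bases of the \emph{underlying matroid} $\underline M$.

\subsection{Circuits}\label{subsection: circuits}
Let $\varphi:E^r\to F$ be alternating. For a tuple $\by=(y_0,\dotsc,y_r)$ of
distinct elements of $E$, define $X_{\varphi,\by}\in F^E$ by
\[
 X_{\varphi,\by}(y_k)\ =\ \epsilon^k\,\varphi(\by_{\hat k})
 \qquad\text{and}\qquad
 X_{\varphi,\by}(e)\ =\ 0\quad\text{for $e\notin\{y_0,\dotsc,y_r\}$}.
\]
The set of \emph{circuits} of $\varphi$ is
\[
 \cC(\varphi)\ =\ \big\{\,a\,X_{\varphi,\by}\ \big|\ a\in F^\times,\
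 \varphi(y_1,\dotsc,y_r)\neq0\,\big\}.
\]
The condition on $\by$ says that $X_{\varphi,\by}(y_0)\neq0$. In \cite{JL24},
one such $\by$ is selected for each circuit of $\underline M$. This gives the
same set, as we verify in Remark~\ref{rem: choices}.

\subsection{Duality}
An \emph{enumeration} is a tuple that contains each element of $E$ exactly
once, and $\sign$ denotes its sign as a permutation. The \emph{dual} of
$\varphi$ is the alternating function $\varphi^\ast:E^{n-r}\to F$ with
\[
 \varphi^\ast(\bu)\ =\ \sign(\bu,\by)\,\overline{\varphi(\by)}
\]
for all enumerations $(\bu,\by)$ with $\by\in E^r$. Since
$\sign(\by,\bu)\sign(\bu,\by)=\epsilon^{r(n-r)}$, we have
$\varphi^{\ast\ast}=\pm\varphi$. The set of \emph{cocircuits} of $\varphi$ is
$\cC^\ast(\varphi)=\cC(\varphi^\ast)$.

\subsection{Orthogonality}
For $X,Z\in F^E$, let $X\cdot Z=\sum_{e\in E}X(e)\,\overline{Z(e)}$ in
$\N[F^\times]$. We write $X\perp Z$ if $X\cdot Z\in N_F$. This relation is
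symmetric, since the involution preserves $N_F$. It is unaffected by scaling
$X$ or $Z$ with a unit, and it holds if $X$ or $Z$ is zero. Two sets are
orthogonal if all their elements are.

The \emph{covectors} and \emph{vectors} of $\varphi$ form the orthogonal
complements $\cV^\ast(\varphi)=\cC(\varphi)^\perp$ and
$\cV(\varphi)=\cC^\ast(\varphi)^\perp$, respectively. None of the sets $\cC$,
$\cC^\ast$, $\cV$, $\cV^\ast$ changes when $\varphi$ is scaled with a unit, so
we also write $\cC(M)$, and so on, for $M=[\varphi]$.

\section{Flag matroids}

\subsection{Definitions}

\begin{df}
Let $\mu:E^r\to F$ and $\nu:E^w\to F$ be alternating. We write $\nu\onto\mu$ if
the \emph{Pl\"ucker flag relations}
\[
 P(\by,\bx)\ :=\ \sum_{k=0}^{w}\ \epsilon^k\,\nu(\by_{\hat k})\,\mu(y_k,\bx)
 \ \in\ N_F
\]
hold for all $\by\in E^{w+1}$ and $\bx\in E^{r-1}$. For $F$-matroids $M=[\mu]$
and $N=[\nu]$, we then write $N\onto M$ and call $M$ a \emph{quotient} of $N$.
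\end{df}

Thus a nonzero alternating function $\varphi$ is a Grassmann-Pl\"ucker function
exactly when $\varphi\onto\varphi$, and $(M_1,\dotsc,M_s)$ is a flag
$F$-matroid exactly when $M_j\onto M_i$ for all $i\leq j$. In \cite{JL24}, the
entries of $\by$ are numbered from $1$, which multiplies $P(\by,\bx)$ by the
unit $\epsilon$.

\subsection{Slices}
The \emph{slice} of an alternating function $\varphi:E^r\to F$ at
$\bx\in E^{r-1}$ is the vector $Z_{\varphi,\bx}\in F^E$ with
\[
 Z_{\varphi,\bx}(e)\ =\ \overline{\varphi(e,\bx)}.
\]
For a family of vectors $W_t$, we denote by $\gen{W_t}_t$ the set of all
$aW_t$ with $a\in F^\times$ and $W_t\neq0$.

\begin{lemma}\label{lemma: slices}
Every alternating function $\varphi:E^r\to F$ satisfies
\[
 \cC(\varphi)\ =\ \gen{X_{\varphi,\by}}_\by\ =\ \gen{Z_{\varphi^\ast,\bu}}_\bu
 \qquad\text{and}\qquad
 \cC^\ast(\varphi)\ =\ \gen{Z_{\varphi,\bx}}_\bx,
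\]
where $\by$ runs through the $(r+1)$-tuples with distinct entries, $\bu$
through $E^{n-r-1}$ and $\bx$ through $E^{r-1}$.
\end{lemma}

\begin{proof}
Let $(\bu,\by)$ be an enumeration with $\by=(y_0,\dotsc,y_r)$. Moving $y_k$ to
the front of $(\bu,\by)$ takes $n-r-1+k$ transpositions, so
\[
 \overline{\varphi^\ast(y_k,\bu)}
 \ =\ \sign(y_k,\bu,\by_{\hat k})\,\varphi(\by_{\hat k})
 \ =\ \epsilon^{n-r-1}\sign(\bu,\by)\cdot\epsilon^k\varphi(\by_{\hat k}).
\]
Both $Z_{\varphi^\ast,\bu}$ and $X_{\varphi,\by}$ vanish at the entries of
$\bu$. Therefore
\begin{equation}\label{eq: key}
 Z_{\varphi^\ast,\bu}\ =\ \pm X_{\varphi,\by}.
\end{equation}
This gives $\cC(\varphi)\subset\gen{X_{\varphi,\by}}_\by
\subset\gen{Z_{\varphi^\ast,\bu}}_\bu$. Conversely, if
$Z_{\varphi^\ast,\bu}(e)\neq0$, then $(e,\bu)$ has distinct entries, so there is
an enumeration $(\bu,\by)$ with $y_0=e$. By \eqref{eq: key}, we have
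$X_{\varphi,\by}(y_0)\neq0$, and $Z_{\varphi^\ast,\bu}$ is a circuit. Hence the
three sets agree. The claim about $\cC^\ast(\varphi)$ is the same statement for
$\varphi^\ast$, because $\varphi^{\ast\ast}=\pm\varphi$.
\end{proof}

\subsection{Cryptomorphism}

\begin{thm}\label{thm: cryptomorphism}
Let $\mu:E^r\to F$ and $\nu:E^w\to F$ be alternating. Then
\[
 \nu\onto\mu
 \quad\Longleftrightarrow\quad \cC(\nu)\perp\cC^\ast(\mu)
 \quad\Longleftrightarrow\quad \cC^\ast(\mu)\subset\cV^\ast(\nu).
\]
\end{thm}

\begin{proof}
Suppose that $y_i=y_j$ with $i<j$. Then only the terms $k=i$ and $k=j$ of
$P(\by,\bx)$ can be nonzero, and
$\nu(\by_{\hat\jmath})=\epsilon^{j-i-1}\nu(\by_{\hat\imath})$. So $P(\by,\bx)$
has the form $a+\epsilon a$ and lies in $N_F$ for all $\mu$ and $\nu$.

If the entries of $\by$ are distinct, then by definition
\[
 P(\by,\bx)\ =\ X_{\nu,\by}\cdot Z_{\mu,\bx}.
\]
Hence $\nu\onto\mu$ if and only if
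$\gen{X_{\nu,\by}}_\by\perp\gen{Z_{\mu,\bx}}_\bx$. By
Lemma~\ref{lemma: slices}, these two sets are $\cC(\nu)$ and $\cC^\ast(\mu)$.
The second equivalence is the definition of $\cV^\ast(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Theorem~\ref{thm: cryptomorphism} to $\mu=\varphi_i$ and $\nu=\varphi_j$
for all $i\leq j$.
\end{proof}

This completes the proof of the main result. The remaining subsections collect
consequences.

\subsection{Duality}

\begin{cor}\label{cor: duality}
For alternating functions, $\nu\onto\mu$ is equivalent to
$\mu^\ast\onto\nu^\ast$. In particular, the dual of a Grassmann-Pl\"ucker
function $\varphi$ is a Grassmann-Pl\"ucker function, and
$\cC(\varphi)\perp\cC^\ast(\varphi)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm: cryptomorphism} and $\nu^{\ast\ast}=\pm\nu$, both
conditions say that $\cC(\nu)\perp\cC(\mu^\ast)$. For the last claims, take
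$\mu=\nu=\varphi$.
\end{proof}

We thus recover from \cite{BB19} that $M^\ast=[\varphi^\ast]$ is an
$F$-matroid, and from \cite[Theorem D]{JL24} that $(M_s^\ast,\dotsc,M_1^\ast)$
is a flag $F$-matroid whenever $(M_1,\dotsc,M_s)$ is one.

\begin{rem}\label{rem: choices}
For completeness, we confirm the known fact that the definition of circuits in
\cite{JL24} agrees with that in Section~\ref{subsection: circuits}. Let
$M=[\varphi]$ be an $F$-matroid and $\varphi(y_1,\dotsc,y_r)\neq0$. The support
of $X=X_{\varphi,\by}$ is the fundamental circuit of $y_0$ with respect to the
basis $\{y_1,\dotsc,y_r\}$ of $\underline M$. In \cite{JL24}, one takes the
multiples of one such vector for each circuit of $\underline M$. So it is enough
to show that every $X'\in\cC(\varphi)$ with the same support as $X$ is a
multiple of $X$.

Let $e\neq f$ lie in this support, and let $\bx$ be $\by$ with $e$ and $f$
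removed. Then $\varphi(e,\bx)=\pm X(f)$ and $\varphi(f,\bx)=\pm X(e)$ are
nonzero, and the cocircuit $Z_{\varphi,\bx}$ vanishes at all other entries of
$\by$. By Corollary~\ref{cor: duality}, both $W=X$ and $W=X'$ satisfy
$W(e)\varphi(e,\bx)+W(f)\varphi(f,\bx)\in N_F$. This determines the ratio
$W(f)/W(e)$, so $X'$ is proportional to $X$.
\end{rem}

\subsection{Minors}
Let $M=[\varphi]$ be an $F$-matroid and $A\subset E$. Let $\ba$ list a maximal
independent subset of $A$ in $\underline M$, and let $\bb$ list a basis of
$\underline M/(E-A)$. By \cite[Lemma 4.4]{BB19}, the functions $\varphi(-,\ba)$
and $\varphi(-,\bb)$ define $F$-matroids $M/A$ and $M\backslash A$ on $E-A$,
which are independent of the choices and satisfy
$(M/A)^\ast=M^\ast\backslash A$ and $(M\backslash A)^\ast=M^\ast/A$. This
citation is used only in the present subsection.

\begin{prop}\label{prop: minors}
Let $N\onto M$ be $F$-matroids on $E$, and let
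$I\sqcup J=I'\sqcup J'=A\subset E$ with $J'\subset J$. Then
$N\minor{I'}{J'}\onto M\minor IJ$.
\end{prop}

\begin{proof}
A slice of $\varphi(-,\ba)$ or of $\varphi(-,\bb)$ is the restriction of a
slice of $\varphi$. In the first case, the latter slice vanishes on the
contracted set, by the maximality of $\ba$. So Lemma~\ref{lemma: slices} shows
that each cocircuit $Z$ of $M\minor IJ$ extends to a cocircuit $\widetilde Z$
of $M$ that vanishes on $J$ (cf.\ \cite[Theorem 3.29]{BB19}). Dually, each
circuit $X$ of $N\minor{I'}{J'}$ extends to a circuit $\widetilde X$ of $N$
that vanishes on $I'$. Since $I'\cup J=A$, we have
$X\cdot Z=\widetilde X\cdot\widetilde Z$. The claim now follows from
Theorem~\ref{thm: cryptomorphism}.
\end{proof}

The case $J'=J$ shows that minors of flag $F$-matroids are flag $F$-matroids,
as in \cite[Theorem D]{JL24}. The case $N=M$ shows that the minors
$M\minor{(A-J_i)}{J_i}$ form a flag $F$-matroid for every chain
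$A\supset J_1\supset\dotsb\supset J_s$, which is the first claim of
\cite[Theorem E]{JL24}.

\subsection{Flag matroids over perfect tracts}
A tract $F$ is called \emph{perfect} if all $F$-matroids $M$ satisfy
$\cV(M)\perp\cV^\ast(M)$. The remaining characterizations of flag matroids,
\cite[Theorem C]{JL24}, follow as they do in that paper.

\begin{cor}
For $F$-matroids $M_1,\dotsc,M_s$ over a perfect tract $F$, the following are
equivalent:
\begin{enumerate}
 \item $(M_1,\dotsc,M_s)$ is a flag $F$-matroid;
 \item $M_{i+1}\onto M_i$ for $1\leq i<s$;
 \item $\cV^\ast(M_1)\subset\dotsb\subset\cV^\ast(M_s)$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition (2) is part of (1). If (2) holds, then
$\cC(M_{i+1})\subset\cV(M_i)$ by Theorem~\ref{thm: cryptomorphism}. As $F$ is
perfect, $\cV^\ast(M_i)$ is orthogonal to $\cC(M_{i+1})$, which is (3). If (3)
holds, then $\cC^\ast(M_i)\subset\cV^\ast(M_i)\subset\cV^\ast(M_j)$ for
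$i\leq j$ by Corollary~\ref{cor: duality}, and Theorem~\ref{thmA} gives (1).
\end{proof}

\end{document}
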